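# A Short Proof of the Degrees of Freedom of the MIMO Y-channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MIMO Y-channel with $M_1\ge M_2\ge M_3$ antennas at the users and $N$ antennas at the relay has $\min\{2M_2+2M_3,\,M_1+M_2+M_3,\,2N\}$ degrees of freedom (DoF). A short, self-contained proof of this theorem of Chaaban, Ochs, and Sezgin is given. The converse uses a single entropy estimate. Achievability uses one scheme for all antenna configurations, without symbol extensions: the end-to-end channel is turned into $\mathbf\Pi-\mathbf I$ for a permutation matrix $\mathbf\Pi$, and each user adds back its own symbols. Both the uplink and the downlink follow from one lemma on the null space of a generic matrix.

## I. Introduction

In the Y-channel, three users exchange six private messages through a relay. Lee *et al.* [1] introduced this network. Using signal-space alignment, they achieved $3M$ DoF when each user has $M$ antennas and $N\ge\lceil 3M/2\rceil$. Chaaban *et al.* [2] then found the sum-DoF for all antenna numbers. Their converse combines cut-set bounds with two genie arguments that build on [3]. Their achievability proof treats three antenna regimes, builds zero-forcing matrices for each communicating pair in both hops, and calls for a symbol extension when the sum-DoF is odd.

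Later work addressed the DoF region. Zewail *et al.* [4] obtained part of it by detour schemes. Chaaban and Sezgin [5] obtained it for $M_1=M_2=M_3\ge N$ by using cyclic as well as pairwise exchanges. The closest work to ours is that of Liu *et al.* [6], who obtained the whole region. They split the DoF tuples into two classes and design separate beamformers for pairwise, cyclic, and remaining streams. The first two kinds are taken from null spaces of concatenated channel matrices, and the receive filters are found by symmetry.

This paper gives a simpler proof of the theorem of [2]. Instead of constructing aligned streams and then checking that they can be separated, we prescribe the end-to-end matrix and factor it through the channel. This only requires matching null spaces, and the prescribed null space is itself the example which shows that matching is possible almost surely. In the converse, one of the two genie arguments of [2] turns out to suffice, and the cut-set theorem is not needed.

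Several ingredients are known. The genie argument we keep is essentially that of [2], [3]. The resulting exchanges are pairwise or cyclic, as in [1], [5], [6]. A relay that realizes a permutation plus a diagonal matrix appears, for single-antenna users, in the MIMO switch of Wang *et al.* [7]. No result of these papers is used in the proof. We need only linear algebra and textbook information theory [8], chiefly Fano's inequality, the Gaussian maximum-entropy bound, and the capacity $\frac12\log(1+\mathrm{SNR})$ of the scalar Gaussian channel.

We write $\mathbf A^{\mathsf T}$ for the transpose, $\mathbf A^+$ for the Moore–Penrose inverse, and $\mathbf y^i$ for $(\mathbf y(1),\dots,\mathbf y(i))$. Section II states the model and the theorem, Sections III and IV prove its two directions, and Section V gives examples.

## II. System Model

The model is that of [2]. Nodes are full-duplex, and the channels are real, constant in time, and known to all nodes. At time $i=1,\dots,n$, the relay and user $j\in\{1,2,3\}$ observe

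$$
\mathbf y_r(i)=\sum_{k=1}^3\mathbf H_k\mathbf x_k(i)+\mathbf z_r(i),\qquad
\mathbf y_j(i)=\mathbf D_j\mathbf x_r(i)+\mathbf z_j(i).
$$

Here $\mathbf H_j$ is $N\times M_j$, $\mathbf D_j$ is $M_j\times N$, and the noise vectors are independent $\mathcal N(\mathbf 0,\mathbf I)$. Each node has average power at most $P$.

For each $k\ne j$, user $j$ has a message $m_{jk}$ of rate $R_{jk}$ for user $k$. The messages are independent and uniform. The input $\mathbf x_j(i)$ is a function of user $j$'s own messages and $\mathbf y_j^{i-1}$, and $\mathbf x_r(i)$ is a function of $\mathbf y_r^{i-1}$. User $j$ decodes from its own messages and $\mathbf y_j^n$. For rates achievable with vanishing error probability, let $d_{jk}=\lim_{P\to\infty}R_{jk}/(\frac12\log P)$. The sum-DoF $d_\Sigma$ is the supremum of $\sum_{j\ne k}d_{jk}$.

The matrices $\mathbf H=[\mathbf H_1\ \mathbf H_2\ \mathbf H_3]$ and $\mathbf D=[\mathbf D_1^{\mathsf T}\ \mathbf D_2^{\mathsf T}\ \mathbf D_3^{\mathsf T}]^{\mathsf T}$ are random. Each is *generic*, meaning that any fixed nonzero polynomial in its entries is almost surely nonzero. This holds if the entries are independent and continuously distributed, or have a joint density. The two matrices may depend on each other, so reciprocal channels are included.

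**Theorem 1** ([2])**.** *If $M_1\ge M_2\ge M_3\ge1$ and $N\ge1$, then almost surely $d_\Sigma=d$, where*

$$
d=\min\{2M_2+2M_3,\ M_1+M_2+M_3,\ 2N\}.\tag{1}
$$

*Remark 1.* The converse allows the users to encode with their past observations, and the scheme does not use them. We therefore also recover the conclusion of [2] that this feedback leaves the DoF unchanged.

## III. Upper Bounds

Fix a sequence of codes with vanishing error probability.

### A. An Entropy Estimate

**Lemma 1.** *Let $W$ be a set of messages, and let $S$ be side information independent of $W$. Suppose that $W$ can be reliably decoded from $(S,\mathbf y^n)$, where*

$$
\mathbf y(i)=\mathbf A\mathbf x(i)+\mathbf c(i)+\mathbf z(i).
$$

*Suppose also that $\mathbf c(i)$ is a function of $(S,\mathbf y^{i-1})$, that $\mathbf z(i)\sim\mathcal N(\mathbf 0,\mathbf I)$ is independent of $(W,S,\mathbf y^{i-1},\mathbf x(i))$, and that $\sum_i\mathbb E\|\mathbf x(i)\|^2\le2nP$. Then the messages in $W$ have at most $\operatorname{rank}\mathbf A$ DoF in total.*

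*Proof.* Let $R_W$ be their sum-rate. By Fano's inequality, with $\varepsilon_n\to0$,

$$
\begin{aligned}
n(R_W-\varepsilon_n)&\le\sum_i\big[h(\mathbf y(i)\mid S,\mathbf y^{i-1})-h(\mathbf y(i)\mid W,S,\mathbf y^{i-1})\big]\\
&\le\sum_i\big[h(\mathbf A\mathbf x(i)+\mathbf z(i))-h(\mathbf z(i))\big]\\
&\le\frac n2\log\det(\mathbf I+2P\mathbf A\mathbf A^{\mathsf T}).
\end{aligned}
$$

For the second line, subtract $\mathbf c(i)$ and drop the conditioning in the first entropy, and condition further on $\mathbf x(i)$ in the second. The last line uses the Gaussian maximum-entropy bound, concavity of $\log\det$, and $\frac1n\sum_i\mathbb E[\mathbf x(i)\mathbf x(i)^{\mathsf T}]\preceq2P\mathbf I$. Finally, $\log\det(\mathbf I+2P\mathbf A\mathbf A^{\mathsf T})=(\operatorname{rank}\mathbf A)\log P+O(1)$. ∎

### B. Receiver and Genie-aided Bounds

Let $j,k,l$ be distinct. Applying Lemma 1 to $\mathbf y_j$, with $S=(m_{jk},m_{jl})$, $\mathbf A=\mathbf D_j$, and $\mathbf c=\mathbf 0$, gives

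$$
d_{kj}+d_{lj}\le M_j.\tag{2}
$$

Next let $W=(m_{kj},m_{lj},m_{lk})$, and let $S$ consist of the other three messages and $\mathbf z_1^n,\mathbf z_2^n,\mathbf z_3^n$. From $(S,\mathbf y_r^n)$ we can compute the relay's input, and hence every user's observation. User $j$'s decoder gives $m_{kj}$ and $m_{lj}$. Both of user $k$'s own messages are then known, so its decoder gives $m_{lk}$. Moreover, $\mathbf x_j(i)$ is a function of $(S,\mathbf y_r^{i-1})$. Lemma 1 thus applies to $\mathbf y_r$, with $\mathbf A=[\mathbf H_k\ \mathbf H_l]$ and $\mathbf c(i)=\mathbf H_j\mathbf x_j(i)$, and gives

$$
d_{kj}+d_{lj}+d_{lk}\le\min\{N,M_k+M_l\}.\tag{3}
$$

Each of the following sums covers all six messages:

- Adding (2) for $j=1,2,3$ gives $d_\Sigma\le M_1+M_2+M_3$.
- Adding (3) for $(j,k,l)=(1,2,3)$ and $(3,2,1)$ gives $d_\Sigma\le2N$.
- Adding (3) for $(1,2,3)$ and (2) for $j=2,3$ gives $d_\Sigma\le2M_2+2M_3$.

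Hence $d_\Sigma\le d$ for every channel realization.

## IV. Achievability

### A. The Target Matrix

Let $q=\lfloor d/2\rfloor$. The relay uses $\bar N=d-q\le N$ antennas. The users use $d$ antennas in total, of which user $j$ has $\bar M_j\le q$ (possibly none). If $M_1\le q$, any $d$ user antennas will do. Otherwise $M_1>d/2$ and $M_2+M_3\ge d/2$, so the middle term of (1) exceeds $d$. Then $d$ is even, and we take $q$ antennas from user 1 and $q$ from the other two together. Denote the reduced channel matrices by $\bar{\mathbf H}\in\mathbb R^{\bar N\times d}$ and $\bar{\mathbf D}\in\mathbb R^{d\times\bar N}$.

Number the active user antennas $1,\dots,d$, one user after another, and call the residue classes modulo $q$ *groups*. (This is the wrap-around rule of scheduling theory [9].) Every group has at least two antennas because $d\ge2q$. They belong to distinct users because $\bar M_j\le q$. So if $\mathcal A_j$ is the set of groups from which user $j$ is absent, then

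$$
|\mathcal A_j|=q-\bar M_j,\qquad \mathcal A_1,\mathcal A_2,\mathcal A_3\text{ are pairwise disjoint}.\tag{4}
$$

Let $\pi$ be a permutation whose cycles are the groups, and define $\mathbf\Pi$ by $(\mathbf\Pi\mathbf u)_s=u_{\pi(s)}$. Our target end-to-end matrix is $\mathbf F=\mathbf\Pi-\mathbf I$. Writing $\mathbf 1_g$ for the indicator vector of group $g$, we have

$$
\ker\mathbf F=\ker\mathbf F^{\mathsf T}=\mathcal L:=\operatorname{span}\{\mathbf 1_g:g\text{ a group}\}.\tag{5}
$$

### B. Matching the Null Space

Vectors in $\mathbb R^d$ are split into three blocks of sizes $\bar M_1,\bar M_2,\bar M_3$. A block-diagonal matrix is thus an operation that the users can perform separately.

**Lemma 2.** *For a generic $\bar N\times d$ matrix $\mathbf B$, there is almost surely an invertible $\mathbf V=\operatorname{diag}(\mathbf V_1,\mathbf V_2,\mathbf V_3)$ with $\ker(\mathbf B\mathbf V)=\mathcal L$.*

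*Proof.* Let $\mathcal K=\ker\mathbf B$, and let $\mathcal K_j$ consist of the vectors in $\mathcal K$ whose $j$th block is zero. Let $\mathcal Z$ be the space of triples in $\mathcal K_1\times\mathcal K_2\times\mathcal K_3$ with sum zero. We claim that almost surely

$$
\dim\mathcal K=q,\qquad\dim\mathcal K_j=q-\bar M_j,\qquad\dim\mathcal Z=0.\tag{6}
$$

Counting unknowns and equations shows that the dimensions are never smaller than these. They are equal to these for any $\bar N\times d$ matrix $\mathbf B_0$ with kernel $\mathcal L$, which exists since $\dim\mathcal L=q=d-\bar N$. Indeed, for $\mathbf B_0$ we have $\mathcal K_j=\operatorname{span}\{\mathbf 1_g:g\in\mathcal A_j\}$, so (6) follows from (4).

Each of the five spaces is the solution space of a linear system whose coefficients are constants or entries of $\mathbf B$. In each system, take a largest minor that is nonzero at $\mathbf B_0$. This minor is a nonzero polynomial in $\mathbf B$, so it is almost surely nonzero. The solution space then has dimension no larger than at $\mathbf B_0$, which proves (6).

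By (6), the sum $\mathcal K_1+\mathcal K_2+\mathcal K_3$ is direct. Choose a basis of each $\mathcal K_j$, indexed by $\mathcal A_j$, and extend their union to a basis $(\mathbf b_g)$ of $\mathcal K$ indexed by all $q$ groups. For each $g\notin\mathcal A_j$, let the column of $\mathbf V_j$ for user $j$'s antenna in $g$ be the $j$th block of $\mathbf b_g$.

These columns are linearly independent, because taking the $j$th block is a linear map on $\mathcal K$ whose kernel $\mathcal K_j$ is spanned by the remaining basis vectors. Thus $\mathbf V$ is invertible. Also $\mathbf V\mathbf 1_g=\mathbf b_g$, because $\mathbf b_g$ vanishes on the block of any user absent from $g$. Hence $\ker(\mathbf B\mathbf V)=\mathbf V^{-1}\mathcal K=\mathcal L$. ∎

### C. Transmission

Apply Lemma 2 to $\bar{\mathbf H}$ and to $\bar{\mathbf D}^{\mathsf T}$, obtaining $\mathbf V$ and $\mathbf U$ respectively. By (5), $\mathbf E=\bar{\mathbf H}\mathbf V$ has the same row space as $\mathbf F$, and $\mathbf T=\mathbf U^{\mathsf T}\bar{\mathbf D}$ has the same column space as $\mathbf F$. The orthogonal projections onto these spaces are $\mathbf E^+\mathbf E$ and $\mathbf T\mathbf T^+$. Therefore $\mathbf G=\mathbf T^+\mathbf F\mathbf E^+$ satisfies

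$$
\mathbf U^{\mathsf T}\bar{\mathbf D}\,\mathbf G\,\bar{\mathbf H}\mathbf V=\mathbf T\mathbf T^+\mathbf F\mathbf E^+\mathbf E=\mathbf\Pi-\mathbf I.\tag{7}
$$

User $j$ sends $\mathbf x_j(i)=\mathbf V_j\mathbf u_j(i)$, where $\mathbf u_j(i)$ contains $\bar M_j$ code symbols. The relay sends $\mathbf x_r(i+1)=\mathbf G\mathbf y_r(i)$. User $j$ then computes $\mathbf U_j^{\mathsf T}\mathbf y_j(i+1)+\mathbf u_j(i)$. By (7), these three vectors stack to

$$
\mathbf\Pi\mathbf u(i)+\mathbf T\mathbf G\mathbf z_r(i)+\mathbf U^{\mathsf T}\mathbf z(i+1),
$$

where $\mathbf u$ and $\mathbf z$ stack the users' symbols and noises. So the owner of antenna $s$ observes the symbol $u_{\pi(s)}(i)$ of another user, free of interference. The noise is Gaussian and i.i.d. in time, with a variance $\sigma_s^2$ that does not depend on $P$.

Split each message among the streams that run from its source to its destination, giving it rate zero if there are none. On each of the $d$ streams, use a scalar Gaussian-channel code of power $\alpha P$. Each user then has power at most $\|\mathbf V\|^2d\alpha P$, and the relay has power at most $\|\mathbf G\mathbf E\|^2d\alpha P+\operatorname{tr}(\mathbf G\mathbf G^{\mathsf T})$. For a small fixed $\alpha>0$, both are at most $P$ once $P$ is large.

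The relay's one-symbol delay costs no rate as $n\to\infty$. By a union bound over the streams, the rates $\frac12\log(1+\alpha P/\sigma_s^2)$, $s=1,\dots,d$, are simultaneously achievable. Hence $d_\Sigma\ge d$, and Theorem 1 is proved. ∎

## V. Discussion

For $(M_1,M_2,M_3,N)=(3,2,1,3)$, the example of [2], we have $d=6$ and $q=3$. The groups $\{1,4\},\{2,5\},\{3,6\}$ give two exchanges between users 1 and 2 and one between users 1 and 3. In general all groups are pairs, apart from one triple when $d$ is odd.

The smallest odd example is $(1,1,1,2)$, where $d=3$ and there is a single group. Take

$$
\mathbf H=\mathbf D^{\mathsf T}=\begin{bmatrix}1&0&-1\\0&1&-1\end{bmatrix},\qquad
\mathbf V=\mathbf U=\mathbf I,\qquad
\mathbf G=\begin{bmatrix}-1&1\\0&-1\end{bmatrix}.
$$

Up to noise, the relay observes $(u_1-u_3,\,u_2-u_3)$, and the users receive $u_2-u_1$, $u_3-u_2$, and $u_1-u_3$. Each obtains its desired symbol by adding its own.

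For these antenna numbers, the pairwise scheme of [2] calls for $3/2$ relay dimensions, that is, three dimensions over two time slots. That step needs a further argument, since the extended channel is block diagonal and no longer generic. For instance, if one of the four relay coordinates is simply discarded, all three pairwise intersections collapse to the same line. Lemma 2 treats pairs and triples alike, so the proof above needs no such step.

## References

[1] N. Lee, J.-B. Lim, and J. Chun, "Degrees of freedom of the MIMO Y channel: Signal space alignment for network coding," *IEEE Trans. Inf. Theory*, vol. 56, no. 7, 2010.

[2] A. Chaaban, K. Ochs, and A. Sezgin, "The degrees of freedom of the MIMO Y-channel," in *Proc. IEEE ISIT*, 2013, arXiv:1305.3054.

[3] A. Chaaban, A. Sezgin, and A. S. Avestimehr, "Approximate sum-capacity of the Y-channel," arXiv:1305.5376, 2013.

[4] A. A. Zewail, M. Nafie, Y. Mohasseb, and H. El Gamal, "Achievable degrees of freedom region of MIMO relay networks using detour schemes," arXiv:1307.0685, 2013.

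[5] A. Chaaban and A. Sezgin, "On channel inseparability and the DoF region of MIMO multi-way relay channels," arXiv:1412.0914, 2014.

[6] K. Liu, X. Yuan, and M. Tao, "Optimal degrees of freedom region for the asymmetric MIMO Y channel," arXiv:1605.01178, 2016.

[7] F. Wang, S. C. Liew, and D. Guo, "Wireless MIMO switching with zero-forcing relaying and network-coded relaying," arXiv:1108.1522, 2011.

[8] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[9] R. McNaughton, "Scheduling with deadlines and loss functions," *Management Science*, vol. 6, no. 1, 1959.
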